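\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}

\begin{document}
\title{Sharp asymptotics of the travel time in a finite box\\
in supercritical Bernoulli percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In supercritical site percolation on $\Z^d$, $d\geq 3$, let $D_n$ be the least
integer such that any two vertices of the box $\Lambda(n)$ can be linked inside
the box by a path with at most $D_n$ closed sites. For $d=3$, Cerf showed that
$D_n=O((\ln n)^2)$ outside an event of probability $n^{-\alpha}$. For each
$\alpha\geq 0$, we find the constant $\kappa(\alpha)$ such that $D_n$ exceeds
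$\kappa(\alpha)(\ln n)^{1/d}$ with probability $n^{-\alpha+o(1)}$. We prove also
that $D_n$ is concentrated on three consecutive integers, and that two do not
suffice.
\end{abstract}

\section{Introduction}
Let the sites of $\Z^d$, $d\geq 3$, be independently open with probability $p$
and closed otherwise. We write $\theta(p)$ for the probability that the origin
lies in an infinite open cluster and $p_c$ for the critical point. Above $p_c$,
one can cover long distances in the box $\Lambda(n)=[-n,n]^d$ on open sites
only, but some vertices are buried under several layers of closed sites. We ask
how many closed sites must be crossed in the worst case. Let
$T_{\Lambda(n)}(x,y)$ be the least number of closed sites on a path from $x$ to
$y$ in $\Lambda(n)$, and let
$$D_n\,=\,\max_{x,y\in\Lambda(n)}T_{\Lambda(n)}(x,y)\,.$$
In terms of first passage percolation, $D_n$ is the diameter of the box when
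closed sites have weight one and open sites have weight zero.

\begin{theorem}\label{main}
Let $d\geq 3$ and $p_c<p<1$. There exists $\gamma=\gamma(d,p)\in(0,\infty)$ such
that, with
$$\phi(\beta)=\max\Big(\beta,\frac{1+\beta}{2}\Big)^{1/d},\qquad
\kappa(\alpha)=\frac{2}{\gamma^{1/d}}\,\max_{0\leq\beta\leq\alpha}
\big(\phi(\beta)+\phi(\alpha-\beta)\big)\,,$$
we have
$$\forall\alpha\geq 0\qquad
\lim_{n\to\infty}\frac{1}{\ln n}\ln
P\big(D_n>\kappa(\alpha)(\ln n)^{1/d}\big)\,=\,-\alpha\,.$$
Moreover $D_n/(\ln n)^{1/d}$ converges in probability to
$\kappa(0)=2\,(2^{d-1}/\gamma)^{1/d}$.
\end{theorem}

\noindent
The function $\kappa(\cdot)$ is continuous and strictly increasing. Hence, for
$\alpha>0$, the estimate
\begin{equation}\label{form}
P\big(\,\forall x,y\in\Lambda(n)\quad
T_{\Lambda(n)}(x,y)\leq\kappa(\ln n)^{1/d}\,\big)\,\geq\,1-\frac1{n^\alpha}
\end{equation}
holds for all large $n$ if $\kappa>\kappa(\alpha)$, and fails for all large $n$
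if $\kappa<\kappa(\alpha)$. Since $D_n\leq 2dn+1$, a larger $\kappa$ makes it
valid for all $n\geq 2$. Our second result describes the fluctuations of $D_n$.

\begin{theorem}\label{three}
Let $d\geq 3$ and $p_c<p<1$. There exist integers $k_n$ such that
$$\lim_{n\to\infty}P\big(D_n\in\{\,2k_n,\,2k_n+1,\,2k_n+2\,\}\big)\,=\,1\,.$$
Along a subsequence, the probability of each of these three values is bounded
away from $0$.
\end{theorem}

Cerf \cite{Ce} proved \eqref{form} for $d=3$ with $(\ln n)^2$ in place of
$(\ln n)^{1/3}$, assuming only that $\theta(p)>0$. He remarked that slab
arguments give $\ln n$ when $p>p_c$, and this is the best bound on $D_n$ that we
know of in the literature. The two hypotheses are now known to be equivalent.
Indeed, following the reduction of Kozma and Nitzan \cite{KN}, it was proved in
2026 that $\theta(p_c)=0$ for site percolation on $\Z^3$ \cite{OA} and on $\Z^d$,
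$d\geq3$ \cite{BL} (see also \cite{BR,Jo}). Our theorems therefore hold for every
$p<1$ such that $\theta(p)>0$, and they give the optimal order and the optimal
constant in Cerf's theorem. We need these recent preprints only for this change
of hypothesis; the proofs below start from $p>p_c$.

The constant $\gamma$ measures the cost of burying one site. For
$0\leq j\leq d$, let $W_j$ be the wedge $\N^j\times\Z^{d-j}$, and let
$\tau_{W_j}(x)$ be the least number of closed sites on a path from $x$ to
infinity in $W_j$.

\begin{theorem}\label{wedge}
Let $d\geq 3$ and $p_c<p<1$. There exists $\gamma\in(0,\infty)$ such that, for
$0\leq j\leq d$,
$$\lim_{k\to\infty}\frac1{k^d}\ln P\big(\tau_{W_j}(0)\geq k\big)\,=\,
\lim_{k\to\infty}\frac1{k^d}\ln\sup_{x\in W_j}P\big(\tau_{W_j}(x)\geq k\big)
\,=\,-\frac{\gamma}{2^j}\,.$$
\end{theorem}

\noindent
The closest earlier work is that of Verges \cite{V2}, who estimates the tail of
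the passage time from $0$ to infinity in $\Z^d$, for bounded edge weights with a
supercritical atom at $0$. The case $j=0$ above is the site version of that
question, and we claim no novelty for it. We have seen only the abstract and
excerpts of \cite{V2}, and we use no result from it.

A tail of order $e^{-ck^d}$ in $\Z^d$ already suggests the scale
$(\ln n)^{1/d}$. However the sites in the bulk would give the limit
$2(d/\gamma)^{1/d}$, which is smaller than $\kappa(0)$. The value of $D_n$ is
decided at the boundary of the box, and the two terms in $\phi$ correspond to a
site buried at a corner and to a site buried along an edge. For $d=3$, an
elementary maximization yields four regimes:
$$\frac{\gamma\,\kappa(\alpha)^3}{8}\,=\,
\begin{cases}
2\alpha+4&\text{if }0\leq\alpha\leq\alpha_1\,,\\
(\alpha^{1/3}+2^{-1/3})^3&\text{if }\alpha_1\leq\alpha\leq\sqrt2\,,\\
(3/2+\sqrt2)(\alpha+1)&\text{if }\sqrt2\leq\alpha\leq\alpha_2\,,\\
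4\alpha&\text{if }\alpha\geq\alpha_2\,,
\end{cases}$$
where $\alpha_1\approx1.20$ and $\alpha_2\approx2.68$ are determined by
continuity. A similar competition between the faces of a cube is known for
random geometric graphs \cite[chapter 7]{Pe}.

The proofs borrow several ideas. The decomposition into closed layers, combined
with the BK inequality, comes from \cite{Ce}. To obtain $\gamma$, we dilate an
atypical configuration by gluing copies of its pieces along corridors. This
method is due to Basu, Ganguly and Sly \cite{BGS} and was developed by Verges
\cite{V1}; we apply it to a single Lipschitz function rather than to a metric.
We then glue mirror images of a wedge, which gives the exact factor $2^{-j}$,
uniformly in the starting point. The concentration in theorem~\ref{three} has
the same origin as that of the maximum of independent integer variables with a
fast decaying tail \cite{An}.

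\section{Notation}
From now on, $d\geq3$ and $p\in(p_c,1)$ are fixed. The letter $c$ stands for
positive constants which depend only on $d,p$ and may change from line to line.
We set $\N=\{0,1,\dots\}$ and $a_+=\max(a,0)$. A box is a product of bounded
intervals of $\Z$. Diameters refer to the norm $|\cdot|_\infty$. A function $u$
is called Lipschitz if $|u(y)-u(z)|\leq|y-z|_1$ for all $y,z$.

Paths are nearest neighbour and self-avoiding; when we concatenate paths, we
erase the loops. The cost of a path is its number of closed sites, endpoints
included. For $x,y\in A\subset\Z^d$, we denote by $T_A(x,y)$ the least cost of a
path from $x$ to $y$ in $A$. It satisfies the triangle inequality, and
$T_A(x,\cdot)$ is Lipschitz when $A$ is a box or a wedge.

The letter $W$ stands for one of the wedges $W_0,\dots,W_d$. Note that
$x+\N^d\subset W$ for $x\in W$. For a finite set $A\subset W$, a site $x\in W$
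and an integer $\rho\geq1$, we set
$$T_W(A,x)=\min_{y\in A}T_W(y,x)\,,\qquad\tau_W(A)=\min_{y\in A}\tau_W(y)\,,$$
$$\tau_W(x,\rho)=\min\big\{\,T_W(x,y):y\in W,\ |y-x|_\infty=\rho\,\big\}\,.$$
The variable $\tau_W(x,\rho)$ is attained by a path in $W\cap(x+\Lambda(\rho))$
and depends only on the sites of this set. We have
$\tau_W(x,\rho)\leq\tau_W(x)$ and
\begin{equation}\label{tri}
\tau_W(x)\leq T_W(x,y)+\tau_W(y)\,,\qquad\tau_W(x)\leq|x-y|_1+\tau_W(y)\,.
\end{equation}
By closing all the sites of $x+\Lambda(k-1)$, we see that, for any integer
$k\geq1$,
\begin{equation}\label{trivial}
P\big(\tau_W(x)\geq k\big)\,\geq\,(1-p)^{(2k)^d}\,.
\end{equation}
We shall also use the following fact, where $m\geq1$ is an integer:
\begin{equation}\label{stretch}
\begin{gathered}
\text{a path of diameter at least $3m^2$ and of cost at most $m$}\\
\text{contains an open subpath of diameter exactly $m$.}
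\end{gathered}
\end{equation}
Otherwise its open stretches, of which there are at most $m+1$, would all have
diameter less than $m$, and its own diameter would be at most
$(m+1)(m-1)+2m<3m^2$.

\section{Good cubes}
A cube $\Gamma=x+[0,2m]^d$ is good if the set of its open sites has exactly one
connected component of diameter at least $m$, and if this component, denoted by
$C(\Gamma)$, meets the $2d$ faces of $\Gamma$. Otherwise it is bad. The
hypothesis $p>p_c$ enters only through the following classical estimate: for $m$
large enough,
\begin{equation}\label{good}
P\big([0,2m]^d\text{ is bad}\big)\,\leq\,e^{-cm}\,.
\end{equation}
See \cite[theorem 5]{PP}, \cite[theorem 3.1]{Pi} and \cite[section 7.4]{Gr}. Some
of these accounts are phrased for bonds. In both models, \eqref{good} is derived
in the same way from the slab theorem of Grimmett and Marstrand \cite{GM}, which
was proved for sites.

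Good cubes can be chained in two ways.
\smallskip

\noindent
(G1) If $\Gamma$ and $\Gamma'=\Gamma+te_i$ are good cubes of side $2m$, where
$e_i$ is a coordinate vector and $0\leq t\leq m$, then $C(\Gamma)$ meets
$C(\Gamma')$. Indeed $C(\Gamma)$ contains a path crossing $\Gamma\cap\Gamma'$ in
the direction $e_i$, and this path has diameter at least $m$.
\smallskip

\noindent
(G2) If $\Gamma\subset\Gamma'$ are good cubes of sides $2m$ and $4m$, then
$C(\Gamma)\subset C(\Gamma')$, because $C(\Gamma)$ has diameter $2m$.

\begin{lemma}\label{surface}
Let $r$ be a large enough integer. Let $y_1,\dots,y_M$ be sites of $W$ such that,
for some $i$, their $i$-th coordinates differ pairwise by more than $r$. Then
$$P\Big(\tau_W\Big(\bigcup_{1\leq t\leq M}\big(y_t+[0,r]^d\big)\Big)\geq1\Big)
\,\leq\,\exp(-cMr^{d-1})\,.$$
\end{lemma}

\begin{proof}
Let $S=\N^2\times[0,r]^{d-2}$. As $d\geq3$, we can permute the coordinates of $S$
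so that it is bounded in the direction $e_i$. Its translates by the $y_t$ are
then disjoint subsets of $W$. By independence, it is enough to show that
\begin{equation}\label{oneslab}
P\big(\text{no infinite open path of $S$ starts in }[0,r]^d\big)
\,\leq\,\exp(-cr^{d-1})\,.
\end{equation}
Fix $m$ so large that the probability $q$ in \eqref{good} satisfies
$16q^{1/9}\leq e^{-2}$, and let $s=\lfloor r/m\rfloor-2$. Given
$u\in(3\N\cap[0,s])^{d-2}$, call a point $z\in\N^2$ good if the cube
$m(z,u)+[0,2m]^d$ is good. These cubes lie in $S$, and they lie in $[0,r]^d$ when
$z\in[0,s]^2$.

On the event in \eqref{oneslab}, by (G1), no infinite path of good points starts
in $[0,s]^2$. By planar duality, there is then a self-avoiding path of bad points
in $\N^2$, with diagonal steps allowed, which joins a point $(a,0)$, $a\geq s$, to
the other axis. If it has $h$ points, then $h>a\geq s$. There are at most $h8^h$
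such paths with $h$ points. Each contains at least $h/9$ points which are
congruent modulo $3$, and the corresponding cubes are disjoint. So a bad path
exists with probability at most
$$\sum_{h>s}h\,8^hq^{h/9}\,\leq\,\sum_{h>s}e^{-2h}\,\leq\,e^{-s}\,.$$
There are at least $(s/3)^{d-2}$ choices for $u$, and they involve disjoint sets
of sites. This proves \eqref{oneslab}.
\end{proof}

\section{Closed layers and the BK inequality}
We use the BK inequality \cite{Gr} in the following form: the probability that
several decreasing events are guaranteed by disjoint finite sets of closed sites
is at most the product of their probabilities. It follows from the finite volume
statement by a monotone limit. The first inequality of the next lemma is a
variant of lemma 3.1 of \cite{Ce}.

\begin{lemma}\label{layers}
For any finite set $A\subset W$ and any integer $k\geq1$,
\begin{equation}\label{power}
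P\big(\tau_W(A)\geq k\big)\,\leq\,P\big(\tau_W(A)\geq1\big)^k\,.
\end{equation}
For any large enough integer $k$ and any $x\in W$,
\begin{gather}
P\big(\tau_W(x)\geq k+1\big)\,\leq\,e^{-ck^{d-1}}P\big(\tau_W(x)\geq k\big)\,,
\label{ratio}\\
P\big(\tau_W(x)\geq k\big)\,\leq\,e^{-ck^d}\,.\label{volume}
\end{gather}
\end{lemma}

\begin{proof}
For $i\geq1$, let $\Pi_i$ be the set of the closed sites $y\in W$ such that
$T_W(A,y)=i$. These sets are disjoint. Suppose that $\tau_W(A)\geq i$. By
K\"onig's lemma, the set $\{\,y:T_W(A,y)\leq i-1\,\}$ is finite. A site of $\Pi_i$
is in $A$ or has a neighbour in this set, so $\Pi_i$ is finite.

Consider an infinite path in $W$ whose starting point $y$ satisfies
\begin{equation}\label{start}
T_W(A,y)\,\leq\,i-1+1_{y\text{ closed}}\,.
\end{equation}
Let $z$ be its first site such that $T_W(A,z)\geq i$. Then $z$ satisfies
\eqref{start} as well, either because $z=y$, or because its predecessor is at
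time at most $i-1$ from $A$. Therefore $z\in\Pi_i$, and the path meets $\Pi_i$.

Every $y\in A$ satisfies \eqref{start}. Thus, if $\tau_W(A)\geq k$, each of the
sets $\Pi_1,\dots,\Pi_k$ guarantees the event $\{\tau_W(A)\geq1\}$, and
\eqref{power} follows.

Take next $A=\{x\}$ and suppose that $\tau_W(x)\geq k+1$. The union
$\Pi_1\cup\dots\cup\Pi_k$ guarantees $\{\tau_W(x)\geq k\}$. Every site of the
cube $Q=x+[0,\lfloor k/d\rfloor]^d$ satisfies \eqref{start} with $i=k+1$, so
$\Pi_{k+1}$ guarantees $\{\tau_W(Q)\geq1\}$. The BK inequality and
lemma~\ref{surface} with $M=1$ give \eqref{ratio}. Iterating \eqref{ratio}, we
get \eqref{volume}.
\end{proof}

We compare now $\tau_W(x)$ with its local versions. The first comparison is
approximate and takes place at a scale proportional to $k$. The second one is
exact and requires a larger scale.

\begin{lemma}\label{confine}
For any $\varepsilon\in(0,1)$, there exists an integer $R=R(\varepsilon)\geq1$
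such that, for any large enough integer $k$,
$$\forall x\in W\qquad P\big(\tau_W(x,Rk)\geq k\big)\,\geq\,
\tfrac12\,P\big(\tau_W(x)\geq(1+\varepsilon)k\big)\,.$$
\end{lemma}

\begin{proof}
Let $R\geq1$, $r=\lfloor\varepsilon k/(2d)\rfloor$ and $M=\lceil Rk/(r+1)\rceil$.
Consider the event
$$\big\{\,\tau_W(x)\geq(1+\varepsilon)k,\quad\tau_W(x,Rk)<k\,\big\}\,.$$
When it occurs, some path of cost less than $k$ in $W\cap(x+\Lambda(Rk))$ goes
from $x$ to distance $Rk$. By \eqref{tri}, every site $y$ of this path satisfies
$\tau_W(y)\geq\varepsilon k$, and then $\tau_W(y+[0,r]^d)\geq\varepsilon k/2$.
One coordinate varies by $Rk$ along the path, so the path contains $M$ sites as
in lemma~\ref{surface}. We sum over the positions of these sites and we apply
\eqref{power} and lemma~\ref{surface}. The probability of the event is at most
$$\Big((2Rk+1)^d\exp\big(-c\,\varepsilon k\,r^{d-1}\big)\Big)^M\,.$$
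For $k$ larger than a threshold depending on $\varepsilon$ and $R$, this is at
most $\exp(-cR\varepsilon^{d-1}k^d)$, where $c$ depends only on $d,p$. On the
other hand, by \eqref{trivial},
$$P\big(\tau_W(x)\geq(1+\varepsilon)k\big)\,\geq\,(1-p)^{(4k)^d}\,.$$
It suffices to choose $R$ such that $cR\varepsilon^{d-1}>4^d|\ln(1-p)|$.
\end{proof}

\begin{lemma}\label{local}
For any large enough integer $m$,
$$\forall x\in W\qquad P\big(\tau_W(x,3m^2)\neq\tau_W(x)\big)\,\leq\,e^{-cm}\,.$$
\end{lemma}

\begin{proof}
Let $B=W\cap(x+\Lambda(3m^2))$. By \eqref{good} and \eqref{volume}, outside an
event of probability at most $e^{-cm}$, we have $\tau_W(x)\leq m$ and all the
cubes $y+[0,2^im]^d$, $y\in B$, $i\geq1$, are good. Suppose that this is the
case. By \eqref{stretch}, a path in $B$ realizing $\tau_W(x,3m^2)$ contains an
open subpath of diameter $m$. Let $y\in B$ be the coordinatewise minimum of this
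subpath. The subpath lies in $C(y+[0,2m]^d)$, hence, by (G2), in an infinite open
cluster of $W$. Thus $\tau_W(x)\leq\tau_W(x,3m^2)$.
\end{proof}

\section{The gluing of boxes}
For a box $Q$, a real function $u$ defined on $Q$ and $\eta\geq0$, we introduce
the event
$$\cE(Q,u,\eta)\,=\,\big\{\,\forall y,z\in Q\quad
T_Q(y,z)\geq u(y)-u(z)-\eta\,\big\}\,.$$
It depends only on the sites of $Q$. When the boxes are separated by closed
corridors, such local lower bounds combine into a global one.

\begin{lemma}\label{glue}
Let $u:\Z^d\to[0,\infty)$ be Lipschitz with finite support, and let $w\geq1$ be
an integer. Consider finitely many boxes whose mutual $|\cdot|_1$ distances are
larger than $w$. Suppose that $\cE(Q,u,\eta)$ occurs for each of these boxes $Q$,
and that every site outside the boxes where $u>0$ is closed. Then
$$\forall x\in\Z^d\qquad
\tau_{\Z^d}(x)\,\geq\,\frac{u(x)-\eta-1}{1+(\eta+1)/w}\,.$$
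\end{lemma}

\begin{proof}
We may assume that $u(x)>0$. Take an infinite path starting at $x$, and stop it
just before it first visits a zero of $u$. Let $t$ be the cost of the stopped
path. At its last site we have $u\leq1$, and all its sites outside the boxes are
closed.

List in order the sites of the stopped path which belong to a box, and cut this
list into maximal runs of sites belonging to the same box. We call a stage the
portion of the path between the first and the last site of a run, both included.
Let $N$ be the number of stages and let $b$ be the number of sites which belong
to no stage. These $b$ sites are closed, and at least $w$ of them lie between two
consecutive stages. Hence $(N-1)w\leq b\leq t$.

Consider a stage going from $y$ to $z$, associated with the box $Q$. An excursion
of this stage outside $Q$ consists of a number $h$ of closed sites, and it links
two sites of $Q$ at $|\cdot|_1$ distance at most $h+1$. We can replace it by a
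shortest lattice path, which stays in $Q$ and has at most $h$ intermediate sites.
So the cost of the stage is at least $T_Q(y,z)\geq u(y)-u(z)-\eta$.

The path is now split into $N$ stages, of total cost $t-b$, and $b$ single sites.
On each of the $N+b-1$ steps between these pieces, $u$ decreases by at most one.
Summing the variations of $u$, we obtain
$$u(x)\,\leq\,(t-b+N\eta)+(N+b-1)+1\,=\,t+N(\eta+1)
\,\leq\,t+\Big(1+\frac tw\Big)(\eta+1)\,.$$
This is the required lower bound on $t$.
\end{proof}

Conversely, a large value of $\tau_W(x)$ produces an event of the type $\cE$.
Given $x\in W$ and integers $R,k\geq 1$, we call a profile a Lipschitz function
$v:W\to[0,k]$ such that $v(x)\geq k-1$ and $v(y)=0$ whenever
$|y-x|_\infty\geq Rk$.

\begin{lemma}\label{profile}
Let $\varepsilon\in(0,1)$, $R=R(\varepsilon)$ and $\delta>0$. There exists a
constant $K=K(d,R,\delta)$ with the following property. For any large enough
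integer $k$ and any $x\in W$, there exists a deterministic profile $v$ such that,
with $B=W\cap(x+\Lambda(Rk))$,
$$P\big(\cE(B,v,\delta k)\big)\,\geq\,
\frac1K\,P\big(\tau_W(x)\geq(1+\varepsilon)k\big)\,.$$
\end{lemma}

\begin{proof}
Choose a set $Z\subset B$, whose cardinality is bounded in terms of $d,R,\delta$,
such that each site of $B$ is within $|\cdot|_1$ distance $\delta k/6$ of $Z$.
Sort the profiles $u$ into classes according to the integers
$\lfloor6u(z)/(\delta k)\rfloor$, $z\in Z$. The number of classes is bounded in
terms of $d,R,\delta$; we call this bound $K/2$. Two profiles of the same class
differ by at most $\delta k/2$ on $B$.

On the event $\{\tau_W(x,Rk)\geq k\}$, the random function
$u=(k-T_W(x,\cdot))_+$ is a profile, and the triangle inequality gives
$$\forall y,z\in B\qquad u(y)-u(z)\,\leq\,T_W(y,z)\,\leq\,T_B(y,z)\,.$$
Let $v$ be a fixed member of the most likely class of $u$, given this event.
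Whenever $u$ falls in that class, $\cE(B,v,\delta k)$ occurs. We conclude with
lemma~\ref{confine}.
\end{proof}

\section{Dilation and reflection}
This section contains the proof of theorem~\ref{wedge}. We set
$$\gamma=\liminf_{t\to\infty}\,-\frac1{t^d}\ln P\big(\tau_{\Z^d}(0)\geq t\big)\,,
\qquad
\overline\gamma=\limsup_{t\to\infty}\,-\frac1{t^d}\ln
P\big(\tau_{\Z^d}(0)\geq t\big)\,.$$
By \eqref{trivial} and \eqref{volume}, we have
$0<\gamma\leq\overline\gamma<\infty$. Since the probability is monotone in $t$,
these two quantities do not change if $t$ is restricted to an arithmetic
progression. We shall need a uniform version of Rademacher's theorem.

\begin{lemma}\label{flat}
Let $R,\zeta>0$. There exists $M_0$ such that, for any Lipschitz function $f$ on
the cube $[-R,R]^d$ of $\R^d$, there is a positive integer $M\leq M_0$ with the
following property. Among the $(2M)^d$ closed cubes of side $R/M$ tiling
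$[-R,R]^d$, all but a proportion at most $\zeta$ are flat, meaning that
$|f-\lambda|<\zeta R/M$ on the cube for some affine function $\lambda$.
\end{lemma}

\begin{proof}
If $f$ is differentiable at $z$, then the cubes containing $z$ are flat for $M$
large. By Rademacher's theorem and dominated convergence, the volume of the cubes
which are not flat tends to $0$ as $M\to\infty$. So some $M$ is suitable for $f$.
The set of the functions for which a given $M$ is suitable is open for the
uniform norm. We may assume that $f(0)=0$, and the Lipschitz functions vanishing
at $0$ form a compact set. Finitely many values of $M$ are therefore enough.
\end{proof}

\begin{proposition}\label{dilate}
We have $\overline\gamma=\gamma$.
\end{proposition}

\begin{proof}
Let $\varepsilon\in(0,1)$, $R=R(\varepsilon)$ and $\zeta\in(0,1/4)$. Let $M_0$ be
given by lemma~\ref{flat} and set $\delta=\zeta/M_0$. Let $k$ be a large multiple
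of $M_0!$, with $\delta k\geq1$. Let $v$ and $K$ be given by lemma~\ref{profile}
for $W=\Z^d$ and $x=0$, so that $B=\Lambda(Rk)$.

For an integer $s\geq1$, let $I_sv:\R^d\to\R$ be the function which agrees with
$v$ on $s\Z^d$ and which is affine in each variable separately on each cube of
this grid. Inside such a cube, its $i$-th partial derivative is a convex
combination of the difference quotients of $v$ along the edges parallel to $e_i$.
In particular $I_sv$ is Lipschitz.

We apply lemma~\ref{flat} to $f(y)=I_1v(ky)/k$. We get $M\leq M_0$ and we set
$s=Rk/M$. This is an integer, and $\zeta s\geq\delta k\geq1$. Consider the cubes
$$Q_a=sa+[0,s]^d\subset\R^d\,,\qquad a\in\{-M,\dots,M-1\}^d\,.$$
We say that $a$ is flat if $Q_a/k$ is flat for $f$. In this case, $v$ is within
$\zeta s$ of an affine function on the sites of $Q_a$. Let $\xi_a$ be the
gradient of this affine function. In $Q_a$, the partial derivatives of $I_sv$ are
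within $2\zeta$ of the components of $\xi_a$.

Let now $L\geq1$ be an integer, and define
$$\forall y\in\Z^d\qquad u(y)\,=\,L\,I_sv(y/L)\,.$$
This function is non-negative and Lipschitz, it vanishes when
$|y|_\infty\geq LRk$, and $u(0)\geq L(k-1)$. Let $w=\lceil\sqrt\zeta s\rceil$, so
that $w\leq2\sqrt\zeta s<s$. For $a$ flat and $b\in\{0,\dots,L-1\}^d$, we set
$$Q'_a=sa+\{0,\dots,s-w-1\}^d\,,\qquad
Q_{a,b}=s(La+b)+\{0,\dots,s-w-1\}^d\,.$$
The boxes $Q_{a,b}$ are at mutual distances larger than $w$, and $Q_{a,b}$ is a
translate of $Q'_a$ included in $LQ_a$. If $y,z\in Q_{a,b}$ correspond to
$y',z'\in Q'_a$, then
$$u(y)-u(z)\,\leq\,\xi_a\cdot(y-z)+2d\zeta s
\,\leq\,v(y')-v(z')+(2d+2)\zeta s\,.$$
With $\eta=(2d+3)\zeta s$, we have therefore
$$P\big(\cE(Q_{a,b},u,\eta)\big)\,\geq\,P\big(\cE(Q'_a,v,\delta k)\big)\,.$$
The events $\cE(Q'_a,v,\delta k)$ are independent, and they all contain
$\cE(B,v,\delta k)$. The events $\cE(Q_{a,b},u,\eta)$ are independent too. Thus
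$$P\Big(\bigcap_{a,b}\cE(Q_{a,b},u,\eta)\Big)\,\geq\,
\prod_{a\text{ flat}}P\big(\cE(Q'_a,v,\delta k)\big)^{L^d}
\,\geq\,P\big(\cE(B,v,\delta k)\big)^{L^d}\,.$$
Let $\chi=(2d+4)\sqrt\zeta$, so that $(\eta+1)/w\leq\chi$. In
$\{-LRk,\dots,LRk-1\}^d$, the proportion of the sites which belong to no box
$Q_{a,b}$ is at most $\zeta+dw/s\leq\chi$. We require in addition that these
sites are closed. Lemmas~\ref{glue} and~\ref{profile} give
\begin{multline*}
P\Big(\tau_{\Z^d}(0)\geq\frac{L(k-1)-\eta-1}{1+\chi}\Big)\\
\geq\,\Big(\frac1K\,P\big(\tau_{\Z^d}(0)\geq(1+\varepsilon)k\big)\,
(1-p)^{\chi(2Rk)^d}\Big)^{L^d}\,.
\end{multline*}
As $L$ varies, the thresholds on the left form an arithmetic progression. We take
logarithms, we divide by $L^d$ and we send $L$ to infinity:
$$\overline\gamma\,\Big(\frac{k-1}{1+\chi}\Big)^d\,\leq\,
\ln K-\ln P\big(\tau_{\Z^d}(0)\geq(1+\varepsilon)k\big)
+\chi(2Rk)^d|\ln(1-p)|\,.$$
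We divide by $k^d$ and we take the lower limit along the multiples of $M_0!$:
$$\frac{\overline\gamma}{(1+\chi)^{d}}\,\leq\,
(1+\varepsilon)^d\gamma+\chi(2R)^d|\ln(1-p)|\,.$$
As $R$ does not depend on $\zeta$, we can let $\zeta\to0$ and then
$\varepsilon\to0$.
\end{proof}

\begin{proposition}\label{reflect}
For $1\leq j\leq d$, we have
$$\limsup_{k\to\infty}\frac1{k^d}\ln\sup_{x\in W_j}
P\big(\tau_{W_j}(x)\geq k\big)\,\leq\,-\frac\gamma{2^j}\,\leq\,
\liminf_{k\to\infty}\frac1{k^d}\ln P\big(\tau_{W_j}(0)\geq k\big)\,.$$
\end{proposition}

\begin{proof}
The lattice $\Z^d$ is the disjoint union of $2^j$ mirror images of $W_j$, in
which the images of $0$ are the points of $\{-1,0\}^j\times\{0\}^{d-j}$. If
$\tau_{\Z^d}(0)\geq k+d$, then, by \eqref{tri}, every infinite path starting at
one of these points has cost at least $k$. By independence,
$$P\big(\tau_{\Z^d}(0)\geq k+d\big)\,\leq\,
P\big(\tau_{W_j}(0)\geq k\big)^{2^j}\,,$$
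and the second inequality follows from proposition~\ref{dilate}.

We turn to the first inequality. Let $\varepsilon\in(0,1)$, $R=R(\varepsilon)$,
$\delta\in(0,1/25)$, and let $k\geq1/\delta$ be large. Let $x\in W_j$ and let
$v,B,K$ be given by lemma~\ref{profile}. We set $w=\lceil\sqrt\delta k\rceil$ and
we fold $\Z^d$ onto $W_j$ with the map
$$\psi(y)\,=\,\big((|y_1|-w)_+,\dots,(|y_j|-w)_+,\,y_{j+1},\dots,y_d\big)\,.$$
The function $u=v\circ\psi$ is non-negative, Lipschitz and finitely supported.
For $\sigma\in\{-1,1\}^j$, let
$$B_\sigma\,=\,\big\{\,y\in\psi^{-1}(B):
\sigma_iy_i\geq w\text{ for }1\leq i\leq j\,\big\}\,.$$
These are boxes at mutual distances at least $2w$, and $\psi$ maps each of them
isometrically onto $B$. The events $\cE(B_\sigma,u,\delta k)$ are thus
independent, and each has the same probability as $\cE(B,v,\delta k)$.

A site $y$ outside these boxes such that $u(y)>0$ belongs to $\psi^{-1}(B)$ and
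satisfies $|y_i|<w$ for some $i\leq j$. On $\psi^{-1}(B)$, each coordinate takes
at most $2(2Rk+1)+2w\leq8Rk$ values. So the number of these sites is at most
$$2dw(8Rk)^{d-1}\,\leq\,4d(8R)^{d-1}\sqrt\delta\,k^d\,.$$
If they are all closed and if all the events $\cE(B_\sigma,u,\delta k)$ occur,
then lemma~\ref{glue}, applied at a fixed site $x^*$ such that $\psi(x^*)=x$,
yields
$$\tau_{\Z^d}(x^*)\,\geq\,\frac{k-\delta k-2}{1+(\delta k+1)/w}
\,\geq\,\frac{1-3\delta}{1+2\sqrt\delta}\,k\,\geq\,(1-5\sqrt\delta)k\,.$$
By translation invariance, we conclude that
\begin{multline*}
\Big(\frac1K\,P\big(\tau_{W_j}(x)\geq(1+\varepsilon)k\big)\Big)^{2^j}
(1-p)^{4d(8R)^{d-1}\sqrt\delta\,k^d}\\
\leq\,P\big(\tau_{\Z^d}(0)\geq(1-5\sqrt\delta)k\big)\,.
\end{multline*}
Neither $K$ nor the threshold on $k$ depends on $x$. We take the supremum over
$x$, we take logarithms and we divide by $k^d$. Letting successively
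$k\to\infty$, $\delta\to0$ and $\varepsilon\to0$, we get the first inequality.
\end{proof}

\noindent
Theorem~\ref{wedge} follows from propositions~\ref{dilate} and~\ref{reflect}.

\section{The deepest sites of the box}
From now on $n$ is large, and we set
$$t_n=(\ln n)^{1/d}\,,\qquad m=\lceil(\ln n)^2\rceil\,,\qquad\ell=3m^2\,.$$
A quantity is called negligible if it is $O(n^{-\alpha})$ for every $\alpha>0$.
The depth of a site $x\in\Lambda(n)$ is
$$h(x)\,=\,\min\big\{\,T_{\Lambda(n)}(x,y):y\in\Lambda(n),\
|y-x|_\infty=\ell\,\big\}\,.$$
It depends only on the sites of $\Lambda(n)\cap(x+\Lambda(\ell))$. We write
$H(A)=\max_{x\in A}h(x)$ and $H_n=H(\Lambda(n))$.

We say that $x$ has rank $j$ if exactly $j$ of its coordinates satisfy
$|x_i|>n-\ell$. In this case, a lattice isometry sends $x$ to a site $x'\in W_j$
and $\Lambda(n)\cap(x+\Lambda(\ell))$ onto $W_j\cap(x'+\Lambda(\ell))$. Whatever
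the rank, the same holds with $W_d$ and
$\widehat x=(n-|x_1|,\dots,n-|x_d|)$ in place of $W_j$ and $x'$. By
lemma~\ref{local}, the three probabilities
\begin{equation}\label{compare}
P\big(h(x)\geq k\big)\,,\qquad P\big(\tau_{W_j}(x')\geq k\big)\,,\qquad
P\big(\tau_{W_d}(\widehat x)\geq k\big)
\end{equation}
differ by negligible quantities, uniformly in $x$ and $k$.

\begin{proposition}\label{twosites}
For any $x,y\in\Lambda(n)$,
\begin{equation}\label{far}
|x-y|_\infty>2\ell\quad\Longrightarrow\quad
T_{\Lambda(n)}(x,y)\geq h(x)+h(y)\,.
\end{equation}
There exists an event $\cG_n$, whose complement has negligible probability, on
which the following holds. We have $D_n\leq2H_n$. For any integer $k$ such that
$0\leq k\leq D_n$, there exist $a,b\in\N$ with $a+b=k$ such that the events
$\{H_n\geq a\}$ and $\{H_n\geq b\}$ occur disjointly.
\end{proposition}

\begin{proof}
If $|x-y|_\infty>2\ell$, a path from $x$ to $y$ has an initial portion in
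$x+\Lambda(\ell)$ of cost at least $h(x)$ and a final portion in
$y+\Lambda(\ell)$ of cost at least $h(y)$. These portions are disjoint, whence
\eqref{far}.

Let $\cG_n$ be the event that $H_n\leq m$ and that all the cubes of side $2m$
included in $\Lambda(n)$ are good. Its complement has negligible probability, by
\eqref{good}, \eqref{volume} and \eqref{compare}. Suppose that $\cG_n$ occurs. By
(G1), the sets $C(\Gamma)$ associated with these cubes lie in a single open
cluster of $\Lambda(n)$. An open path of diameter $m$ in $\Lambda(n)$ is included
in one of the cubes, hence in this cluster. By \eqref{stretch}, a path realizing
$h(x)$ meets the cluster. Therefore
$$\forall x,y\in\Lambda(n)\qquad T_{\Lambda(n)}(x,y)\,\leq\,h(x)+h(y)\,,$$
and in particular $D_n\leq 2H_n$.

Let finally $x,y$ be such that $T_{\Lambda(n)}(x,y)\geq k$. Set $a=\min(h(x),k)$
and $b=k-a$, so that $h(x)\geq a$ and $h(y)\geq b$. Let $\Pi$ be the set of the
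closed sites $z$ with $T_{\Lambda(n)}(x,z)\leq a$, and let $\Pi'$ be the set of
the closed sites $z$ with $T_{\Lambda(n)}(y,z)\leq b$. A path in $\Lambda(n)$
going from $x$ to distance $\ell$ has at least $a$ closed sites, and the first
$a$ of them belong to $\Pi$. So $\Pi$ guarantees $\{h(x)\geq a\}$. Likewise
$\Pi'$ guarantees $\{h(y)\geq b\}$. A closed site common to $\Pi$ and $\Pi'$
would give $T_{\Lambda(n)}(x,y)\leq a+b-1<k$, so these sets are disjoint.
\end{proof}

\begin{proposition}\label{depth}
Let $I$ be the edge $[-n,n]\times\{n\}^{d-1}$ of $\Lambda(n)$. For $a\geq0$, let
$$s=\gamma\,(a/2)^d\,,\qquad g(a)=\min\big(s,(2s-1)_+\big)\,.$$
Both $P(H_n\geq at_n)$ and $P(H(I)\geq at_n)$ are of the form $n^{-g(a)+o(1)}$.
If $s<1/2$, they tend to $1$.
\end{proposition}

\begin{proof}
We may assume that $a>0$. There are at most $n^{i+o(1)}$ sites of rank $d-i$. By
\eqref{compare} and theorem~\ref{wedge},
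$$P(H_n\geq at_n)\,\leq\,\sum_{0\leq i\leq d}n^{\,i-2^is+o(1)}\,.$$
If $s>1/2$ and $i\geq1$, then $2^is-i\geq2^{i-1}(2s-1)\geq2s-1$. This gives the
upper bound when $s>1/2$. When $s\leq1/2$, we have $g(a)=0$ and the upper bound
is trivial.

The corner $(n,\dots,n)\in I$ has rank $d$, with $x'=0$. Hence
$P(H(I)\geq at_n)\geq n^{-s+o(1)}$. Consider next the sites of $I$ whose first
coordinate is a multiple of $2\ell+1$ in $[-n/2,n/2]$. Their number is
$N=n^{1+o(1)}$, they have rank $d-1$ with $x'=0$, and their depths are
independent and identically distributed. Each depth is at least $at_n$ with
probability $q=n^{-2s+o(1)}$. Thus
$$P\big(H(I)\geq at_n\big)\,\geq\,1-e^{-Nq}\,\geq\,\tfrac12\min(1,Nq)
\,=\,n^{-(2s-1)_++o(1)}\,.$$
If $s<1/2$, then $Nq\to\infty$ and the probability tends to $1$.
\end{proof}

\section{Completion of the proof of theorem~\ref{main}}
For $\kappa\geq0$, we set
$$J(\kappa)\,=\,\min_{0\leq a\leq\kappa}\big(g(a)+g(\kappa-a)\big)\,.$$
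This function is continuous. We prove first that
\begin{equation}\label{ldp}
\forall\kappa>0\qquad P(D_n>\kappa t_n)\,=\,n^{-J(\kappa)+o(1)}\,.
\end{equation}
The edges $I$ and $-I$ are at distance $2n>2\ell$. So $H(I)$ and $H(-I)$ are
independent, they have the same law, and \eqref{far} implies that
\begin{equation}\label{edges}
D_n\,\geq\,H(I)+H(-I)\,.
\end{equation}
By proposition~\ref{depth}, for any $\kappa'>\kappa$, we have
$P(D_n\geq\kappa't_n)\geq n^{-J(\kappa')+o(1)}$. Letting $\kappa'$ decrease to
$\kappa$, we get the lower bound in \eqref{ldp}.

For the upper bound, let $k=\lfloor\kappa t_n\rfloor+1$.
Proposition~\ref{twosites} and the BK inequality give
$$P(D_n>\kappa t_n)\,\leq\,P(\cG_n^c)+\sum_{a+b=k}P(H_n\geq a)\,P(H_n\geq b)\,.$$
Fix an integer $N\geq2$. Whenever $a+b=k$, there exists $i\in\{0,\dots,N-1\}$
such that
$$a\geq\frac iN\,\kappa t_n\,,\qquad b\geq\frac{N-1-i}{N}\,\kappa t_n\,.$$
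By proposition~\ref{depth}, applied to the $N$ values $i\kappa/N$, the sum is at
most $(k+1)\,n^{-J(\kappa-\kappa/N)+o(1)}$. We let $N\to\infty$ and we obtain
\eqref{ldp}.

It remains to invert $J$. For $a,\beta\geq0$, the definition of $g$ shows that
$$g(a)\leq\beta\quad\Longleftrightarrow\quad a\leq2\gamma^{-1/d}\phi(\beta)\,.$$
Consequently $J(\kappa)\leq\alpha$ if and only if $\kappa\leq\kappa(\alpha)$. As
$\kappa(\cdot)$ is strictly increasing, this implies that
$J(\kappa(\alpha))=\alpha$, and \eqref{ldp} yields the first assertion of the
theorem.

If $\kappa>\kappa(0)$, then $J(\kappa)>0$ and $P(D_n>\kappa t_n)\to0$. If
$0<\kappa<\kappa(0)$, then $a=\kappa/2$ satisfies $\gamma(a/2)^d<1/2$, and
$P(D_n\geq\kappa t_n)\to1$ by \eqref{edges} and proposition~\ref{depth}. This is
the convergence in probability.\qed

\section{Completion of the proof of theorem~\ref{three}}
Let
$$\mu_n(k)\,=\,\sum_{x\in\Lambda(n)}P\big(\tau_{W_d}(\widehat x)\geq k\big)\,,$$
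and let $k_n$ be the largest integer $k$ such that $\mu_n(k)\geq\ell^{d+1}$. By
\eqref{trivial} and \eqref{volume}, it is well defined for $n$ large, and
$k_n\geq ct_n$. From \eqref{compare} and \eqref{ratio}, we get
$$P(H_n\geq k_n+2)\,\leq\,\mu_n(k_n+2)+o(1)\,\leq\,
\exp(-ck_n^{d-1})\,\ell^{d+1}+o(1)\,.$$
This tends to $0$, because $\ell$ is of order $(\ln n)^4$.

Split $\Lambda(n)$ into its $(4\ell+1)^d$ congruence classes modulo $4\ell+1$.
Within a class, the depths are independent. By \eqref{compare}, in one of the
classes the expected number of sites of depth at least $k_n$ is at least
$\ell^{d+1}/(4\ell+1)^d-o(1)$, which tends to infinity. By Chebyshev's
inequality, with probability tending to $1$, there are two sites of depth at
least $k_n$ at distance larger than $4\ell$. A site realizing $H_n$ is then at
distance larger than $2\ell$ from one of them. Using
proposition~\ref{twosites}, we conclude that, with probability tending to $1$,
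\begin{equation}\label{sandwich}
k_n\leq H_n\leq k_n+1\,,\qquad H_n+k_n\leq D_n\leq2H_n\,.
\end{equation}
This proves the first assertion.

We build now the subsequence. Let
$$F(r,k)\,=\,P\big(\exists\,x\in[0,r]^d\quad\tau_{W_d}(x)\geq k\big)\,.$$
For $r$ fixed, this tends to $0$ as $k\to\infty$. For $k$ fixed, it increases to
$1$ as $r\to\infty$, since $W_d$ almost surely contains a completely closed
translate of $\Lambda(k)$. For $k$ large, let $n=n(k)$ be the largest power of
$2$ such that $F(n,k)\leq2^{-d-1}$. We have $n(k)\to\infty$, and the limits below
are taken as $k\to\infty$. Set $q=P(H_n\geq k)$.

The box $\Lambda(n)$ is the union of $2^d$ cubes, on each of which
$x\mapsto\widehat x$ is an isometry onto $[0,n]^d$. By lemma~\ref{local},
$$q\,\leq\,2^dF(n,k)+o(1)\,\leq\,\tfrac12+o(1)\,.$$
Next, cut $[0,2n]^d$ into $8^d$ cubes of side $n/4$. Translate each of them into
$[0,n/2]^d$, by keeping the factors equal to $[0,n/4]$ and moving the other
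factors to $[n/4,n/2]$. Since $n/4\geq\ell$, this preserves the joint law of the
variables $\tau_{W_d}(x,\ell)$ over the cube. By lemma~\ref{local} again,
$$2^{-d-1}\,<\,F(2n,k)\,\leq\,8^dF(n/2,k)+o(1)\,.$$
Let $A=[n/2,n]^d$ and $c_0=16^{-d}/4$. For $k$ large, we have therefore
$$q\,\geq\,P\big(H(A)\geq k\big)\,=\,F(n/2,k)+o(1)\,\geq\,c_0\,.$$
Thus $q$ stays away from $0$ and $1$, and \eqref{sandwich} forces $k=k_n+1$ for
$k$ large. It follows also from \eqref{sandwich} that
$$P(D_n=2k_n)\,=\,1-q+o(1)\,\geq\,\tfrac12-o(1)\,.$$
The variables $H(A)$ and $H(-A)$ are independent and have the same law, so
\eqref{far} and \eqref{sandwich} give
$$P(D_n=2k_n+2)\,\geq\,c_0^2-o(1)\,.$$
Finally, on the event $\cG_n\cap\{H_n\leq k\}\cap\{D_n\geq2k\}$,
proposition~\ref{twosites} shows that $\{H_n\geq k\}$ occurs twice disjointly. By
the BK inequality, $P(D_n\geq2k_n+2)\leq q^2+o(1)$, whence
$$P(D_n=2k_n+1)\,\geq\,q-q^2-o(1)\,\geq\,\frac{c_0}2-o(1)\,.$$
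All three probabilities are bounded away from $0$ along the sequence $n(k)$.\qed

\end{document}
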